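\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\GH}{\Gamma_H}
\newcommand{\BGo}{B\overline{\Gamma}{}_1^{\omega}}
\newcommand{\BGs}{B\overline{\Gamma}{}_1^{\infty}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Haefliger's group is not simple]
{Non-simplicity of Haefliger's group and the bounded cohomology of
real analytic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The classifying space for transversely oriented real analytic foliations of
codimension one is aspherical, and its fundamental group is perfect. We prove
that this group is acylindrically hyperbolic, and hence not simple. We
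construct $2^{\mathfrak c}$ independent quasimorphisms on it. They show that
it is not uniformly perfect, and that the real analytic and the smooth
classifying spaces have different second bounded cohomology. We also prove that
every transversely oriented real analytic foliation of the torus is
null-homologous in the real analytic classifying space.
\end{abstract}

\maketitle

\section{Statement of the main results}\label{s:intro}

Let $\BGo$ and $\BGs$ be the classifying spaces for transversely oriented
Haefliger structures of codimension one which are real analytic, respectively
smooth. The smooth space is $2$-connected by a theorem of
Mather~\cite{Mather}. In contrast, Haefliger~\cite{H58,H71} showed that $\BGo$
is aspherical, with an uncountable perfect fundamental group; see also
Jekel~\cite{Jekel}. Following Kitano, Mitsumatsu and Morita~\cite{KMM2}, we
call
$$
\GH=\pi_1\BGo
$$
the {\it Haefliger group}. Little is known about its structure,
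compare~\cite{KMM1,KMM2} and the problem list~\cite{NY}.

The perfect groups of foliation theory tend to be simple. For instance,
Herman~\cite{Herman} proved that the group $\Diff^\omega_+S^1$ of
orientation-preserving real analytic diffeomorphisms of the circle is simple.
The group $\GH$ is generated by a single conjugacy class and, as far as we
know, no proper non-trivial normal subgroup of it has been found. In this paper
we decide whether $\GH$ is simple, and whether it is uniformly perfect. Both
answers are negative.

\begin{theorem}\label{th:main}
The group $\GH$ acts on a graph quasi-isometric to a tree, with a loxodromic
element satisfying the condition WPD. Hence $\GH$ is acylindrically hyperbolic.
In particular, it is not simple: it has a non-trivial free normal subgroup.
Moreover, every countable group embeds in a quotient of $\GH$.
\end{theorem}

The condition WPD of Bestvina and Fujiwara~\cite{BF} is recalled in
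Section~\ref{s:proof1}. The hyperbolic geometry comes from the points at which
the analytic continuation of a local diffeomorphism breaks down.

These points also give numerical invariants. A real analytic function $f$ with
positive derivative on an open interval determines an element $[f]\in\GH$, see
Section~\ref{s:leaf}. For $\alpha>0$ put
$$
p_\alpha(t)=t^\alpha\quad(t>0),\qquad
q_\alpha(t)=-(-t)^\alpha\quad(t<0),\qquad
g_\alpha=[p_\alpha][q_{1/\alpha}] \ .
$$

\begin{theorem}\label{th:main2}
For every bounded function $w\colon(1,\infty)\to\bR$ there is a homogeneous
quasimorphism $\mu_w\colon\GH\to\bR$, depending linearly on $w$, such that
$\mu_w(g_\alpha)=w(\alpha)$ for all $\alpha>1$. The kernel of the comparison map
$$
H^2_b(\BGo;\bR)\longrightarrow H^2(\BGo;\bR)
$$
has dimension $2^{\mathfrak c}$, where $\mathfrak c$ is the cardinality of
$\bR$. For $\alpha>1$ and $n\geq1$, the commutator length of $g_\alpha^n$ is at
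least $(n+3)/12$.
\end{theorem}

Thus, for any $h$, there is a real analytic Haefliger structure on the circle
which does not extend over any compact oriented surface of genus at most $h$
bounded by that circle. Any such structure extends over some surface, because
$\GH$ is perfect, and as a smooth structure it extends over the disk.

It is unknown whether the natural map $\BGo\to\BGs$ is a homology equivalence,
see~\cite{KMM1}. Simply connected spaces have no bounded cohomology in positive
degrees~\cite{Gromov,Ivanov}, so Theorem~\ref{th:main2} answers the
corresponding question for bounded cohomology in the negative. For ordinary
homology the first case is the following problem of Tsuboi~\cite{Tsuboi}.

\begin{problem}\label{pr:T}
Determine $H_2(\BGo;\bZ)$.
\end{problem}

We do not solve this problem. We do show that non-singular foliations of
surfaces cannot give a non-zero class.

\begin{theorem}\label{th:main3}
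Every transversely oriented real analytic foliation of codimension one on $T^2$
represents zero in $H_2(\BGo;\bZ)$.
\end{theorem}

For linear foliations, explicit null-homologies were constructed
in~\cite{KMM2}, and for suspensions the statement follows at once from Herman's
theorem. The new case is that of foliations with Reeb components.

Our arguments use the geometry of simply connected non-Hausdorff
$1$-manifolds, which goes back to Haefliger and Reeb~\cite{HR}; for group
actions on them see Barbot~\cite{Barbot}. The quasimorphisms are counting
functions in the manner of Brooks~\cite{Brooks}. For related constructions from
foliations of $3$-manifolds, compare Calegari~\cite{Calegari}. The way we
verify WPD is modelled on the criterion of Minasyan and Osin~\cite{MO} for
actions on trees.

\section{The leaf space of the universal covering}\label{s:leaf}

In this section we describe a $1$-manifold on which $\GH$ acts, and study its
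branching. From now on, analytic means real analytic, and all local
diffeomorphisms preserve the orientation.

\subsection{The manifold $\cL$}
Let $\Gamma$ be the groupoid of germs of analytic local diffeomorphisms of
$\bR$, with the sheaf topology, so that $\BGo=B\Gamma$. Let $K\subset\Gamma$ be
the group of germs at $0$ which fix $0$. Since the space of objects is
contractible, $\GH$ has a presentation with one generator $[\gamma]$ for each
$\gamma\in\Gamma$, and with the relations
$$
[\gamma\delta]=[\gamma][\delta],\qquad
[\gamma]=[\gamma']\quad\text{if $\gamma,\gamma'$ lie in the same component of
$\Gamma$}.
$$
In particular, all the germs of an analytic local diffeomorphism $f$ defined on
an open interval give the same element $[f]$.

Haefliger's theorem~\cite{H58,H71,Jekel} says that a closed transversal of an
analytic Haefliger structure is never null-homotopic. We use it in the form
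\begin{equation}\label{eq:H}
[\gamma]=1\ \Longrightarrow\ \gamma\ \text{is a germ of the identity}.
\end{equation}
Indeed, any other germ can be moved within its component so that its source $x$
and its target $y$ are different. Gluing the ends of the interval between $x$
and $y$ by this germ gives a closed transversal representing $[\gamma]^{\pm1}$.

Let $\cL$ be the quotient of $\GH\times\bR$, with $\GH$ discrete, by the
equivalence relation
$$
(g[\gamma],x)\sim(g,\gamma(x))\qquad(\gamma\in\Gamma\text{ a germ at }x).
$$
Write $j_g(x)$ for the class of $(g,x)$. The group $\GH$ acts on $\cL$, and
$$
hj_g=j_{hg},\qquad j_{g[f]}=j_g\circ f\quad\text{on the domain of }f.
$$
The maps $j_g\colon\bR\to\cL$ are open, and they are injective by~\eqref{eq:H}.
We call them, and also their images, {\it charts}. They make $\cL$ into an
oriented analytic $1$-manifold, which is not assumed to be Hausdorff or second
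countable. Its points are closed. It is connected because the $[\gamma]$
generate $\GH$. The action is transitive, and the stabilizer of the point
$o=j_1(0)$ consists of the elements $[k]$ with $k\in K$.

\begin{lemma}\label{l:L}
{\rm(a)} Every analytic local diffeomorphism from an open interval of $\bR$ to
$\cL$ is the restriction of $j_g$ for a unique $g\in\GH$.

{\rm(b)} For every $a\in\cL$ the complement $\cL\setminus\{a\}$ has exactly two
components $a^+$ and $a^-$. They contain the upper and the lower
half-neighborhoods of $a$, respectively.
\end{lemma}

\begin{proof}
(a) Near any point $x$ the map has the form $j_h\circ f=j_{h[f]}$. If $j_g=j_h$
near $x$, then $h=g[\gamma]$ for a germ $\gamma$ at $x$, and
$j_g\circ\gamma=j_g$. So $\gamma$ is the identity and $g=h$. Thus $g$ is locally
unique, and hence constant along the interval.

(b) We first show that every covering of $\cL$ has a section. Let $S_g$ be the
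set of lifts of $j_g$. Each $\gamma\in\Gamma$ gives a bijection
$S_g\to S_{g[\gamma]}$, sending $\sigma$ to the lift which agrees with
$\sigma\circ\gamma$ near the source of $\gamma$. These bijections satisfy the
defining relations of $\GH$, so they give a right action of $\GH$ on
$\bigsqcup_gS_g$. An orbit contains exactly one lift of each chart, and these
lifts fit together to a section.

Now let $U$ be a chart containing $a$, and let $U^\pm$ be the two halves of
$U\setminus\{a\}$. As $\cL$ is connected, every component of
$V=\cL\setminus\{a\}$ contains $U^+$ or $U^-$. Glue the trivial double coverings
of $U$ and $V$ by the identity over $U^-$ and by the transposition over $U^+$. A
section of the result gives a locally constant function on $V$ with different
values on $U^+$ and $U^-$.
\end{proof}

We call $a^+$ and $a^-$ the {\it sides} of $a$. They are open, and each of them
remains connected when $a$ is added. Put $L_a=a^-\cup\{a\}$.

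\begin{lemma}\label{l:half}
Let $a\neq b$ be points of $\cL$.
\begin{itemize}
\item[(a)] If $b\in a^+$ and $a\in b^+$, then $L_a\cap L_b=\emptyset$.
\item[(b)] If $b\in a^+$ and $a\in b^-$, then $L_a\subset L_b$.
\item[(c)] If $b\in a^-$ and $a\in b^-$, then $L_a\cup L_b=\cL$.
\end{itemize}
\end{lemma}

\begin{proof}
If $b\in a^+$, then the connected set $L_a$ avoids $b$, and so lies in the side
of $b$ containing $a$. This gives (a) and (b). For (c), apply the same argument
to $a^+\cup\{a\}$.
\end{proof}

\subsection{Forks}
An ordered pair $(a,b)$ of distinct points is a {\it fork} if the two points
have a common upper half-neighborhood. That is, $a=j_g(0)$, $b=j_h(0)$ and
$$
j_h(t)=j_g(\varphi(t))\qquad(0<t<\varepsilon)
$$
for an increasing homeomorphism
$\varphi\colon[0,\varepsilon)\to[0,\varepsilon')$. We call the germ of
$\varphi$ at $0$ a {\it transition} of the fork. It is well defined up to
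composition on both sides with elements of $K$. The pair $(b,a)$ is a fork with
transition $\varphi^{-1}$. The points of a fork have no disjoint neighborhoods,
and this has two consequences:
\begin{itemize}
\item[(F1)] $a$ and $b$ lie on the same side of any third point;
\item[(F2)] $b\in a^+$ and $a\in b^+$, so that $L_a\cap L_b=\emptyset$.
\end{itemize}
A {\it lower fork} is defined in the same way with lower half-neighborhoods. It
satisfies (F1), while $b\in a^-$ and $a\in b^-$.

For $x,y\in\cL$ let
$$
\cF(x,y)=\{\text{forks }(a,b)\mid x\in L_a,\ y\in L_b\} \ .
$$
Then $\cF(gx,gy)=g\cF(x,y)$, and $\cF(y,x)$ consists of the reverses of the forks
in $\cF(x,y)$.

\begin{lemma}\label{l:three}
{\rm(a)} If $x$ and $y$ lie in a common chart, then $\cF(x,y)=\emptyset$.

{\rm(b)} For any $x,y,z$, at most one $(a,b)\in\cF(x,y)$ satisfies
$z\notin L_a\cup L_b$. All the other elements of $\cF(x,y)$ belong to
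$\cF(x,z)\cup\cF(z,y)$.

{\rm(c)} Each set $\cF(x,y)$ is finite.
\end{lemma}

\begin{proof}
(a) If $(a,b)\in\cF(x,y)$, then any connected set containing $x$ and $y$
contains $a$ and $b$. A chart cannot do so, since it is open and Hausdorff.

(b) Suppose that $(a,b)$ and $(c,d)$ are in $\cF(x,y)$, and that $z$ lies in
none of $L_a,L_b,L_c,L_d$. We have $x\in L_a\setminus L_d$ and
$y\in L_d\setminus L_a$, and $L_a\cup L_d\neq\cL$. Thus $a\neq d$, and
Lemma~\ref{l:half} leaves only the possibility $d\in a^+$, $a\in d^+$. Likewise
$b\neq c$, $b\in c^+$ and $c\in b^+$.

If $a\neq c$, then (F1) gives $c\in a^+$ and $a\in c^+$. Hence
$L_a\cap L_c=\emptyset$, although both sets contain $x$. So $a=c$. In the same
way, $b\neq d$ would contradict $y\in L_b\cap L_d$. This proves the first
assertion, and the second follows from the definitions.

(c) By (b) we have $|\cF(x,y)|\leq|\cF(x,z)|+|\cF(z,y)|+1$. Now use (a) and the
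connectedness of $\cL$.
\end{proof}

Next we produce elements of $\GH$ which translate a chain of forks.

\begin{lemma}\label{l:axis}
Let $\varphi$ and $\psi$ be analytic local diffeomorphisms defined on
$(0,\varepsilon)$ and $(-\varepsilon,0)$ respectively, both tending to $0$ at
$0$. Assume that neither agrees near $0$ with an element of $K$. Put
$g=[\varphi][\psi]$. Then $F=(o,[\varphi]o)$ is a fork with transition
$\varphi$, and for $n\geq1$ the set $\cF(o,g^no)$ consists of the $n$ distinct
forks $F,gF,\dots,g^{n-1}F$.
\end{lemma}

\begin{proof}
If $[\varphi]o=o$, then $[\varphi]=[k]$ with $k\in K$, and $\varphi=k$ near $0$
by~\eqref{eq:H}. This is excluded. As $j_{[\varphi]}=j_1\circ\varphi$ on
$(0,\varepsilon)$, the pair $F$ is a fork with transition $\varphi$. Similarly,
$(o,[\psi]o)$ is a lower fork.

For $i\in\bZ$ put $x_{2i}=g^io$ and $x_{2i+1}=g^i[\varphi]o$. Then
$(x_{2i},x_{2i+1})=g^iF$ is a fork and $(x_{2i+1},x_{2i+2})$ is a lower fork.
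Therefore $x_{m-1}$ and $x_{m+1}$ lie on different sides of $x_m$. Let $S_m$ be
the side containing $x_{m+1}$. The connected set $S_{m+1}\cup\{x_{m+1}\}$ avoids
$x_m$, and so lies in $S_m$. Hence $x_l\in S_m$ for all $l>m$. Symmetrically,
all $x_l$ with $l<m$ lie on the other side of $x_m$. In particular the $x_m$ are
distinct, and two of them which are not consecutive have disjoint neighborhoods.

Since $S_{2i}=x_{2i}^+$ and $S_{2i+1}=x_{2i+1}^-$, we obtain
$g^iF\in\cF(x_0,x_{2n})$ for $0\leq i<n$. Conversely, let
$(a,b)\in\cF(x_0,x_{2n})$. If $a$ were not among $x_0,\dots,x_{2n}$, then by
(F1) all these points would lie on one side of $a$, which is false. The same
holds for $b$. Thus $a$ and $b$ are consecutive points of this sequence. By
(F2) they do not form a lower fork, so $(a,b)$ is one of the $g^iF$ or its
reverse. By (F2) again, $\cF(x_0,x_{2n})$ cannot contain both a fork and its
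reverse.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof1}

Let $X$ be the graph with vertex set $\cL$ in which distinct vertices $x$ and
$y$ are adjacent if $\cF(x,y)=\emptyset$. It is connected by
Lemma~\ref{l:three}(a), and $\GH$ acts on it preserving the path metric $d$.

First we prove that $X$ is quasi-isometric to a tree.

\begin{lemma}\label{l:cut}
{\rm(a)} If $u\in L_a$ and $v\notin L_a$, then $\cF(a,v)\subset\cF(u,v)$. Hence
every edge path from $L_a$ to its complement has a vertex at distance at most
$1$ from $a$.

{\rm(b)} If $(a,b)\in\cF(x,y)$, then $\cF(x,a)$ and $\cF(b,y)$ are contained in
$\cF(x,y)\setminus\{(a,b)\}$.
\end{lemma}

\begin{proof}
(a) Let $(c,e)\in\cF(a,v)$. It suffices to show that $L_a\subset L_c$. We may
assume $c\neq a$, so that $a\in c^-$. If $c\in a^+$, we are done by
Lemma~\ref{l:half}(b). Suppose that $c\in a^-$. Since $a\notin L_e$, we have
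$a\in e^+$, and $e\in a^-$ by (F1). Then $L_e\subset L_a$ by
Lemma~\ref{l:half}(b), contradicting $v\in L_e\setminus L_a$. For the last
assertion, apply this to an edge from $u\in L_a$ to $v\notin L_a$.

(b) Let $(c,e)\in\cF(x,a)$. Then $e\neq a$ because $x\in L_a\cap L_c$, and
$e\neq b$ because $a\notin L_b$. So $(c,e)\neq(a,b)$, and (F1) gives $b\in L_e$.
Thus $(c,e)\in\cF(x,b)$. Since $y\in L_b$ and $x\notin L_b$, part (a) shows that
$\cF(x,b)\subset\cF(x,y)$. The case of $\cF(b,y)$ is symmetric.
\end{proof}

\begin{proposition}\label{p:tree}
The graph $X$ is quasi-isometric to a tree.
\end{proposition}

\begin{proof}
We define an edge path $P(x,y)$ from $x$ to $y$ by induction on $|\cF(x,y)|$. If
this number is zero, take an edge or a constant path. Otherwise choose
$(a,b)\in\cF(x,y)$ and a point $z$ in a common upper half-neighborhood of $a$ and
$b$. Concatenate $P(x,a)$, the path $a,z,b$, and $P(b,y)$. By
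Lemma~\ref{l:cut}(b) the induction is legitimate, and every vertex of $P(x,y)$
other than $x$ and $y$ is within distance $1$ of a point of a fork in
$\cF(x,y)$. By Lemma~\ref{l:cut}(a), every vertex of $P(x,y)$ is therefore
within distance $2$ of {\it any} edge path from $x$ to $y$.

Let $\sigma$ be a geodesic from $x$ to $y$. Assign to each vertex of $P(x,y)$ a
vertex of $\sigma$ at distance at most $2$, keeping the endpoints fixed.
Consecutive assigned vertices are at most $5$ apart. So each vertex of $\sigma$
is within distance $4$ of $P(x,y)$, and hence within distance $6$ of any edge
path from $x$ to $y$.

It follows that there is a constant $C$ such that every path between two points
of $X$ passes within distance $C$ of the midpoint of a geodesic joining them. By
Manning's bottleneck criterion~\cite[Theorem~4.6]{Manning}, a geodesic space
with this property is quasi-isometric to a tree.
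\end{proof}

If $x$ and $x'$ are adjacent, Lemma~\ref{l:three}(b) shows that at most one
element of $\cF(x,y)$ is missing from $\cF(x',y)$. The same applies to the second
variable. Thus
\begin{equation}\label{eq:lip}
|\cF(x,y)\setminus\cF(x',y')|\leq d(x,x')+d(y,y')
\end{equation}
for all vertices. Taking $x'=y'=y$, we find $|\cF(x,y)|\leq d(x,y)$. Hence each
element $g$ as in Lemma~\ref{l:axis} satisfies $d(o,g^no)\geq n$, and so is
loxodromic.

Recall that a loxodromic element $g$ satisfies WPD if for every $r>0$ there is
an $n$ such that the set
\begin{equation}\label{eq:wpd}
\{h\in\GH\mid d(o,ho)\leq r,\ d(g^no,hg^no)\leq r\}
\end{equation}
is finite. This condition does not depend on the base point. To verify it we
need a fork without symmetries.

\begin{lemma}\label{l:rigid}
Let $\varphi(t)=t+e^{-1/t}$ for $t>0$. Then only the identity of $\GH$ fixes both
$o$ and $[\varphi]o$.
\end{lemma}

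\begin{proof}
An element fixing both points has the form
$[k]=[\varphi][l][\varphi]^{-1}$ with $k,l\in K$. By~\eqref{eq:H} we have
$k\circ\varphi=\varphi\circ l$ for small $t>0$. As $\varphi$ is infinitely
tangent to the identity, $k$ and $l$ have the same Taylor series, so $k=l$. The
equation becomes
$$
k(t+e^{-1/t})-k(t)=e^{-1/k(t)} \ .
$$
The left-hand side equals $k'(t)e^{-1/t}\bigl(1+O(e^{-1/t})\bigr)$. Taking
logarithms, we see that
$$
\frac1t-\frac1{k(t)}-\log k'(t)
$$
is $O(e^{-1/t})$ as $t\to0^+$. This function is meromorphic at $0$, so it
vanishes identically. The absence of a pole gives $k'(0)=1$. If
$k(t)=t+ct^m+\cdots$ with $c\neq0$ and $m\geq2$, then $1/t-1/k(t)$ has order
$m-2$, whereas $\log k'(t)$ has order $m-1$. This is impossible, so $k$ is the
identity.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}. Take $\varphi$ as in
Lemma~\ref{l:rigid} and $\psi=q_2$. These satisfy the hypotheses of
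Lemma~\ref{l:axis}. Let $g$ and $F$ be as in that lemma, and let $n>2r$. If $h$
belongs to the set~\eqref{eq:wpd}, then by~\eqref{eq:lip} the sets
$\cF(o,g^no)$ and $h\cF(o,g^no)$ have an element in common. Thus $hg^iF=g^jF$
for some $0\leq i,j<n$, and Lemma~\ref{l:rigid} gives $h=g^{j-i}$. Therefore $g$
satisfies WPD.

For the remaining assertions we use the following general results. Let $G$ be a
group which is not virtually cyclic, and which acts on a geodesic hyperbolic
space with a loxodromic WPD element $g$. Then $G$ is acylindrically
hyperbolic~\cite[Theorem~1.2]{Osin}. By Dahmani, Guirardel and
Osin~\cite[Chapters~5, 6 and~8]{DGO}, the normal closure of some positive power
of $g$ is a free group, and every countable group embeds in a quotient of $G$.
These results apply to the uncountable group $\GH$. The non-trivial free normal
subgroup obtained in this way is proper, because $\GH$ is perfect.
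\qed

\section{Proof of Theorem~\ref{th:main2}}\label{s:proof2}

In this section we count forks with weights. For a fork $F$ with transition
$\varphi$, define its {\it exponent} by
$$
\epsilon(F)=\lim_{t\to0^+}\frac{\log\varphi(t)}{\log t}
$$
if this limit exists in $(0,\infty)$, and by $\epsilon(F)=1$ otherwise.
Composing $\varphi$ on either side with an element of $K$ affects neither the
existence nor the value of the limit. So $\epsilon$ is well defined and
$\GH$-invariant, and $\epsilon(b,a)=\epsilon(a,b)^{-1}$.

Extend $w$ to $(0,\infty)$ by $w(1)=0$ and $w(1/\alpha)=-w(\alpha)$, and set
$$
\Phi(x,y)=\sum_{F\in\cF(x,y)}w(\epsilon(F)) \ .
$$
This is a finite sum. It is $\GH$-invariant and antisymmetric in $x$ and $y$.

\begin{lemma}\label{l:defect}
For all $x,y,z\in\cL$ we have
$$
|\Phi(x,y)+\Phi(y,z)+\Phi(z,x)|\leq3\sup|w| \ .
$$
\end{lemma}

\begin{proof}
Consider the total contribution of a fork $(a,b)$ and its reverse. If $x$, $y$
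and $z$ all lie in $L_a\cup L_b$, this is zero, because the cycle $x,y,z,x$
passes from $L_a$ to $L_b$ as often as it passes back. A non-zero contribution
therefore requires one of the three points in $L_a$, one in $L_b$, and one in
neither. Its absolute value is then at most $\sup|w|$. By
Lemma~\ref{l:three}(b), for each choice of the last point there is at most one
such pair $\{a,b\}$.
\end{proof}

Thus $\nu_w(g)=\Phi(o,go)$ satisfies
\begin{equation}\label{eq:qm}
|\nu_w(gh)-\nu_w(g)-\nu_w(h)|\leq3\sup|w|,\qquad \nu_w(g^{-1})=-\nu_w(g) \ .
\end{equation}
For $\alpha>1$, neither $p_\alpha$ nor $q_{1/\alpha}$ agrees near $0$ with an
element of $K$. Hence Lemma~\ref{l:axis} gives
$$
\nu_w(g_\alpha^n)=n\,w(\alpha)\qquad(n\geq1) \ .
$$
The homogenization $\mu_w(g)=\lim_n\nu_w(g^n)/n$ is the required quasimorphism.

The bounded cohomology of $\BGo$ is that of $\GH$, see~\cite{Gromov,Ivanov}. For
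any group, the kernel of the comparison map in degree two is the space of
homogeneous quasimorphisms modulo homomorphisms. As $\GH$ is perfect, this
kernel contains a copy of the space of bounded functions on $(1,\infty)$, which
has dimension $2^{\mathfrak c}$. The dimension cannot be larger, since $\GH$ has
cardinality $\mathfrak c$.

Finally, take $w=1$ on $(1,\infty)$, and suppose that $g_\alpha^n$ is a product
of $m$ commutators. Applying~\eqref{eq:qm} to this word of $4m$ letters, we
obtain $n\leq3(4m-1)$. This proves Theorem~\ref{th:main2}.
\qed

\section{Proof of Theorem~\ref{th:main3}}\label{s:proof3}

Let
$$
1\longrightarrow A\longrightarrow E\longrightarrow\GH\longrightarrow1
$$
be the universal central extension, so that $A=H_2(\GH;\bZ)=H_2(\BGo;\bZ)$. The
group $\GH$ acts on $E$ by conjugation. The class of the torus defined by
commuting elements $a,b\in\GH$ is, up to sign, the commutator of their lifts to
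$E$. So it vanishes if conjugation by $b$ fixes a lift of $a$. We shall use the
perfectness of $\Diff^\omega_+S^1$ to construct such a lift.

Let $T=[t\mapsto t+1]$ and $S=[t\mapsto2t]$, so that $STS^{-1}=T^2$. If $\tau$ is
any lift of $T$, then $S\tau S^{-1}=\tau^2c$ with $c\in A$. The lift
$\hat T=\tau c$ satisfies
\begin{equation}\label{eq:S}
S\hat TS^{-1}=\hat T^2 \ .
\end{equation}
Let $\tilde G$ be the group of analytic diffeomorphisms of $\bR$ commuting with
$t\mapsto t+1$. Sending $f\in\tilde G$ to the commutator of $\hat T$ with a lift
of $[f]$ is a homomorphism to $A$. It factors through $\Diff^\omega_+S^1$, which
is perfect by~\cite{Herman}. Therefore
\begin{equation}\label{eq:Herman}
\hat T\ \text{commutes with the lifts of $[f]$, for all }f\in\tilde G \ .
\end{equation}

We also use the fact that all analytic structures on the circle are
isomorphic~\cite{Grauert}. By passing to the quotient circle, it implies:
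\begin{itemize}
\item[$(*)$] A fixed point free analytic diffeomorphism of an oriented analytic
manifold homeomorphic to $\bR$ is analytically conjugate to $t\mapsto t\pm1$.
\end{itemize}

By a {\it line} of $a\in\GH$ we mean a subset $U=j_g(\bR)$ with
$a=gT^{\pm1}g^{-1}$. By $(*)$ and Lemma~\ref{l:L}(a), lines can be recognized as
follows. If $\theta$ is a diffeomorphism of a manifold $\Lambda$ as in $(*)$, and
$D\colon\Lambda\to\cL$ is an analytic local diffeomorphism with
$D\circ\theta=aD$, then $D(\Lambda)$ is a line of $a$.

\begin{lemma}\label{l:lift}
The lift $s(a,U)=g\hat T^{\pm1}g^{-1}$ of $a$ depends only on $a$ and the line
$U$. It satisfies
$$
s(bab^{-1},bU)=b\,s(a,U)\,b^{-1},\qquad s(a^2,U)=s(a,U)^2 \ .
$$
\end{lemma}

\begin{proof}
The sign is the direction in which $a$ moves the points of $U$. If $h$ is
another choice for $g$, then $f=j_g^{-1}\circ j_h$ belongs to $\tilde G$, and
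$h=g[f]$ by Lemma~\ref{l:L}(a). So independence of the choice follows
from~\eqref{eq:Herman}. The first formula is clear. For the second, use the
chart $j_{gS}$ and~\eqref{eq:S}.
\end{proof}

Next we compare the lifts on the two sides of a fixed point. Let $k\in K$ be
non-trivial, and put $a=[k]$. The fixed point $0$ of $k$ is isolated. Thus, for
small $\varepsilon$, one of $a^{\pm1}$ maps $j_1((0,\varepsilon))$ into itself
without fixed points. The union of the translates of this interval by the powers
of $a$ is an increasing union of intervals, and so is a line $U^+$ of $a$. It is
the only line of $a$ containing an upper half-neighborhood of $o$. In the same
way we get a line $U^-$ below $o$. Define
$$
\delta(k)=s(a,U^+)\,s(a,U^-)^{-1}\in A \ .
$$
We write $A$ additively. By Lemma~\ref{l:lift}, the element $\delta(k)$ depends
only on the conjugacy class of $k$ in $K$, and $\delta(k^2)=2\delta(k)$.

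\begin{lemma}\label{l:jump}
We have $\delta(k)=0$ for every non-trivial $k\in K$.
\end{lemma}

\begin{proof}
Let $f\in\tilde G$ be non-trivial and have a fixed point. Let $k_1,\dots,k_m$ be
its germs at the fixed points in $[0,1)$, translated to the origin. For each
component $J$ of the complement of the fixed point set, $j_1(J)$ is a line of
$[f]$. In passing from $J$ to $J+1$, the lift of $[f]$ changes by
$\sum\delta(k_i)$. On the other hand, by Lemma~\ref{l:lift} it changes by
conjugation by $T$. Hence~\eqref{eq:Herman} gives
\begin{equation}\label{eq:sum}
\delta(k_1)+\dots+\delta(k_m)=0 \ .
\end{equation}

We now realize a given germ $k$ on a circle. The set $W=U^-\cup\{o\}\cup U^+$ is
an analytic manifold homeomorphic to $\bR$. The element $[k]$ acts on it with a
single fixed point, at which its germ is $k$. Arrange $W$ and one or two copies
of $\bR$ in a cycle, each copy carrying a linear map with positive multiplier
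different from $1$. Use one copy if $k$ is topologically attracting or
repelling, and two otherwise. Choose the multipliers so that points move in the
same direction on the upper half of each piece as on the lower half of the next.
This only prescribes on which side of $1$ each multiplier lies. By $(*)$ we can
identify these halves equivariantly. The result is an analytic circle with an
analytic diffeomorphism. At one fixed point its germ is conjugate to $k$, and at
the others it is conjugate to the chosen linear maps.

First take $k(t)=\lambda t$ with $\lambda>1$, and one further piece with
multiplier $1/2$. Then~\eqref{eq:sum} shows that $\delta(t\mapsto\lambda t)$ is
independent of $\lambda>1$. Since $\delta(k^2)=2\delta(k)$, it is zero. The same
argument applies to $\lambda<1$. For general $k$, all terms of~\eqref{eq:sum}
other than $\delta(k)$ are now known to vanish.
\end{proof}

Consider a foliation of $T^2$ as in Theorem~\ref{th:main3}, and let
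$\rho\colon\pi_1T^2\to\GH$ be induced by its classifying map. The lifted
foliation of $\bR^2$ is given by local submersions $f_i$ with
$f_i=\gamma_{il}\circ f_l$. As $\bR^2$ is simply connected, we can write
$[\gamma_{il}]=g_i^{-1}g_l$, and then the maps $j_{g_i}\circ f_i$ fit together.
They induce a $\rho$-equivariant analytic local diffeomorphism
$$
D\colon\Lambda\longrightarrow\cL
$$
from the leaf space $\Lambda$ of the lifted foliation. We use Kneser's
description of foliations of the torus~\cite{Kneser}, see also~\cite{HH}.

If no leaf is closed, or if all leaves are closed, the foliation is a
suspension. Then $\Lambda$ is homeomorphic to $\bR$, and there is a basis $u,v$
of $\pi_1T^2$ such that $u$ acts on it without fixed points. So $D(\Lambda)$ is
a line of $\rho(u)$ which is invariant under $\rho(v)$. By Lemma~\ref{l:lift},
conjugation by $\rho(v)$ fixes the corresponding lift of $\rho(u)$.

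Otherwise, by analyticity, there is a finite positive number of closed leaves.
Up to sign they represent one primitive class $u$, which we complete to a basis
$u,v$. They cut $T^2$ into annuli, each of which is a spiral or a Reeb
component. The interior of each annulus lifts to strips whose leaf spaces are
copies of $\bR$ on which $u$ acts without fixed points. The images of these
under $D$ form a sequence $(U_i)_{i\in\bZ}$ of lines of $\rho(u)$, and $\rho(v)$
shifts the sequence. Two consecutive lines contain the two half-neighborhoods of
a fixed point of $\rho(u)$, namely the image of the lifted closed leaf between
the strips. After conjugating this point to $o$, Lemma~\ref{l:jump} shows that
they give the same lift. Hence $s(\rho(u),U_i)$ is independent of $i$, and by
Lemma~\ref{l:lift} it is fixed under conjugation by $\rho(v)$.

In both cases the class of the torus vanishes, which proves
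Theorem~\ref{th:main3}.
\qed

\section{Further results}\label{s:final}

\subsection{The size of the quotients}
Although $\GH$ has many quotients, none of them is small.

\begin{proposition}
The group $\GH$ is generated by the conjugacy class of $T$, and every
non-trivial quotient of $\GH$ has cardinality $\mathfrak c$.
\end{proposition}

\begin{proof}
Every non-trivial generator $[\gamma]$ is represented by a germ at a point $x$
with $\gamma(x)\neq x$. Glue the ends of the interval between $x$ and
$\gamma(x)$ by $\gamma$, and identify the resulting analytic circle with
$\bR/\bZ$. This gives an analytic local diffeomorphism $f$ on a neighborhood of
the interval, with $f\circ\gamma=f\pm1$ near $x$. Hence
$[\gamma]=[f]^{-1}T^{\pm1}[f]$.

Let $N$ be a proper normal subgroup, so that $T\notin N$. By~\eqref{eq:H} we may
regard $\tilde G$ as a subgroup of $\GH$. By Herman's theorem, the image of
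$N\cap\tilde G$ in $\Diff^\omega_+S^1$ is trivial or everything. In the second
case $\tilde G/(N\cap\tilde G)$ would be cyclic. Since $T$ lies in the perfect
subgroup $\widetilde{\operatorname{PSL}}(2,\bR)$ of $\tilde G$, this would force
$T\in N$. So the image of $\tilde G$ in $\GH/N$ surjects onto
$\Diff^\omega_+S^1$.
\end{proof}

All the points $T^no$ lie in one chart, so $\mu_w(T)=0$. Thus the quasimorphisms
$\mu_w$ vanish on every closed transversal.

\subsection{Loxodromic elements with large centralizers}
The elements $g_\alpha$ with $\alpha>1$ are loxodromic, but they cannot be used
in the proof of Theorem~\ref{th:main}. Conjugation by $[p_\alpha]$ or by
$[q_\alpha]$ sends $[t\mapsto\lambda t]$ to $[t\mapsto\lambda^\alpha t]$. Hence
$g_\alpha$ commutes with all dilations. These fix every point $g_\alpha^no$, so
WPD fails. For $\alpha=3$ the centralizer is much larger.

\begin{proposition}
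The element $g_3$ commutes with $[k]$ for every $k\in K$. Consequently $\GH$
contains $K\times\bZ$.
\end{proposition}

\begin{proof}
The germ $l(t)=k(t^3)^{1/3}$ belongs to $K$, and it satisfies
$p_3\circ l=k\circ p_3$ and $q_3\circ l=k\circ q_3$. Thus both $[p_3]$ and
$[q_3]$ conjugate $[l]$ to $[k]$, so that $g_3=[p_3][q_3]^{-1}$ commutes with
$[k]$. The group $K$ embeds by~\eqref{eq:H}, and no non-zero power of $g_3$
fixes $o$.
\end{proof}

\end{document}
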